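\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ass}{\operatorname{Ass}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Expected resurgence via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Grifo, Huneke and Mukundan for the resurgence of an ideal in a regular ring to be smaller than its big height. One application of the Artin--Rees lemma in the Rees algebra replaces the linear growth theorem, integral closures and Rees valuations used in earlier proofs. We also deduce their theorem on space monomial curves, over every field, from B\'ezout's theorem and without computing any symbolic power.
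\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the main results of Grifo, Huneke and Mukundan \cite{GHM}, which were motivated by the following conjecture of Grifo.

\begin{conjecture}[Stable Harbourne conjecture \cite{Grifo}]\label{conj}
A radical ideal $I$ of big height $c$ in a regular ring satisfies $I^{(cn-c+1)}\subseteq I^n$ for all $n\gg0$.
\end{conjecture}

Throughout, rings are Noetherian and $I$ is a proper ideal. Its \emph{symbolic powers} are the ideals $I^{(n)}=\bigcap_{P\in\Ass(R/I)}(I^nR_P\cap R)$, and its \emph{big height} is the largest height of a prime in $\Ass(R/I)$. In a regular ring one always has $I^{(cn)}\subseteq I^n$ \cite{ELS,HH,MS,Murayama}. Harbourne had proposed the containment in Conjecture \ref{conj} for every $n$, but it can fail for $n=2$ \cite{DST}. The approach of \cite{GHM} goes through the following invariant.

\begin{definition}[Bocci--Harbourne \cite{BH}]
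The \emph{resurgence} of $I$ is
\[
\rho(I)=\sup\left\{\frac mn \;\middle|\; m,n\geq1,\ I^{(m)}\not\subseteq I^n\right\}.
\]
\end{definition}

The resurgence is called \emph{expected} if $\rho(I)<c$. In that case $(cn-c+1)/n>\rho(I)$ for large $n$, so Conjecture \ref{conj} holds for $I$.

Let $R$ be a regular local ring, let $c\geq2$, and let $J$ be the intersection of the embedded primes of all the powers of $I$. The main criterion of \cite{GHM}, Corollary 2.8 there, says that $\rho(I)<c$ provided that for some $\alpha>0$
\[
I^{(cn)}\subseteq J^{\lfloor n/\alpha\rfloor}I^n\quad\text{for all } n\gg0.
\]
When the symbolic and ordinary powers agree away from the maximal ideal $\m$, it follows that a single containment $I^{(ct-c+1)}\subseteq\m I^t$ is enough \cite[Theorem 3.3]{GHM}.

The original proof combines Swanson's theorem on linear growth of primary decompositions \cite{Swanson} with Rees's theorem on integral closures of powers \cite{Rees}. DiPasquale and Drabkin \cite[Corollary 4.13]{DD} reproved the single containment version in polynomial rings, allowing $\overline{I^t}$ in place of $I^t$. They use the Brian\c{c}on--Skoda theorem and a formula for the asymptotic resurgence in terms of Rees valuations. Recently Bisui, H\`a and Mahato \cite{BHM} showed that every radical ideal of big height at least two in a regular ring has expected resurgence, which settles Conjecture \ref{conj}. Their proof adds Cohen factorizations, a degeneration to monomial ideals, reduction to positive characteristic and, in mixed characteristic, big Cohen--Macaulay test ideals. We neither use nor reprove their stronger theorem.

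In Section \ref{criteria} we prove the criterion. Apart from the containment $I^{(cn)}\subseteq I^n$, on which all the earlier proofs also rely, we use only the Artin--Rees lemma. The idea of exchanging powers of $J$ for powers of $I$ comes from \cite{GHM}. Our observation is that the exchange can be made directly and at a fixed rate: there is an $\ell$ such that
\[
J^{\ell k}I^n\cap I^{(n+k)}\subseteq I^{n+k}\quad\text{for all } n,k\geq0.
\]
This holds in every Noetherian ring. We therefore also obtain the general form of the criterion, \cite[Theorem 2.6]{GHM}, without assuming that $I$ is radical or that $R$ is local and analytically unramified.

In Section \ref{single} we deduce the single containment version.

In Section \ref{curves} we prove that the prime $P$ of a space monomial curve has $\rho(P)<2$. This is \cite[Theorem 4.3]{GHM}, stated there in characteristic other than $3$. That proof rests on the claim that $P^{(3)}\subseteq\m P^2$. Fukumuro and Irie \cite{FI} found a counterexample to the claim, and repaired the proof by computing generators of higher symbolic powers. We replace these computations by one degree estimate.

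\section{A Criterion for Expected Resurgence}\label{criteria}

We first record the uniform containment theorem. It is due to Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HH} in equal characteristic. For mixed characteristic see Ma--Schwede \cite{MS} and, in the generality stated here, Murayama \cite[Theorem B]{Murayama}.

\begin{theorem}\label{uniform}
If $I$ is an ideal of big height $c$ in a regular ring, then
\[
I^{(q(m+c-1))}\subseteq \bigl(I^{(m)}\bigr)^q\quad\text{for all } m,q\geq1.
\]
In particular, $I^{(cn)}\subseteq I^n$ for all $n\geq1$.
\end{theorem}

Only the last assertion is needed in this section. As in \cite[Lemma 2.5]{GHM}, it suffices to improve on it along one arithmetic progression.

\begin{lemma}\label{progression}
Let $a,r,s$ be positive integers with $a<sr$. If $I^{(sn)}\subseteq I^n$ for all $n\geq1$ and $I^{(ak)}\subseteq I^{rk}$ for all $k\gg0$, then $\rho(I)<s$.
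\end{lemma}

\begin{proof}
Fix $\sigma$ with $a/r<\sigma<s$. Choose $N\geq1$ so that for every $n>N$ the integer $k=\lceil n/r\rceil$ satisfies $I^{(ak)}\subseteq I^{rk}\subseteq I^n$ and $ak\leq\sigma n$. Suppose that $I^{(m)}\not\subseteq I^n$. If $n>N$ then $m<ak\leq\sigma n$, and if $n\leq N$ then $m\leq sn-1$. Hence $\rho(I)\leq\max\{\sigma,\,s-1/N\}<s$.
\end{proof}

We will use just one property of the ideal $J$:
\begin{equation}\label{torsion}
\text{for each $n\geq1$, some power of $J$ multiplies $I^{(n)}$ into $I^n$.}
\end{equation}

\begin{remark}\label{choices}
Condition \eqref{torsion} says that $J$ lies in every associated prime of every $I^{(n)}/I^n$. It therefore holds in both situations considered in \cite{GHM}.
\begin{enumerate}
\item $J$ is the intersection of the embedded primes of all the powers of $I$. Indeed, an associated prime of $I^{(n)}/I^n$ is associated to $R/I^n$. It is not minimal over $I$, because $I^{(n)}$ and $I^n$ agree at the minimal primes of $I$.
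\item $J=\m$ is a maximal ideal, and $I^{(n)}R_Q=I^nR_Q$ for all $n$ and all primes $Q\neq\m$.
\end{enumerate}
\end{remark}

The next lemma is the key step.

\begin{lemma}\label{exchange}
Let $I$ and $J$ be ideals in a Noetherian ring $R$ that satisfy \eqref{torsion}. Then there is an integer $\ell\geq1$ such that
\[
J^{\ell k}I^n\cap I^{(n+k)}\subseteq I^{n+k}\quad\text{for all } n\geq0 \text{ and } k\geq1.
\]
\end{lemma}

\begin{proof}
Let $S=\bigoplus_{n\geq0}I^nT^n$ be the Rees algebra of $I$, which is Noetherian. Since $I\cdot I^{(n+1)}\subseteq I^{(n+2)}$,
\[
L=\bigoplus_{n\geq0}\bigl(I^n\cap I^{(n+1)}\bigr)T^n
\]
is an ideal of $S$. By \eqref{torsion}, each of its finitely many homogeneous generators is multiplied into $IS=\bigoplus_{n\geq0} I^{n+1}T^n$ by a power of $J$. So $J^uL\subseteq IS$ for some $u\geq1$. By the Artin--Rees lemma in $S$, there is a $v\geq0$ with $J^{a+v}S\cap L\subseteq J^aL$ for all $a\geq0$. Set $\ell=u+v$. Then
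\[
J^{a+\ell}S\cap L\subseteq J^{a+u}L\subseteq J^aIS,
\]
and in degree $n$ this reads
\begin{equation}\label{step}
J^{a+\ell}I^n\cap I^{(n+1)}\subseteq J^aI^{n+1}\quad\text{for all } a,n\geq0.
\end{equation}
An element of $J^{\ell k}I^n\cap I^{(n+k)}$ lies in each of $I^{(n+1)},\dots,I^{(n+k)}$. Applying \eqref{step} $k$ times places it successively in $J^{\ell(k-1)}I^{n+1},\ J^{\ell(k-2)}I^{n+2},\ \dots,\ I^{n+k}$.
\end{proof}

\begin{remark}
The case $n=0$ gives $J^{\ell k}I^{(k)}\subseteq I^k$, which is the consequence of Swanson's theorem used in \cite{GHM}. Short proofs of Swanson's theorem were found by Sharp \cite{Sharp} and Yao \cite{Yao}, and the argument above is close in spirit to Yao's use of Artin--Rees numbers. What matters here is that the factor $I^n$ is kept, so that the power of $J$ depends only on the gain $k$. This is why no integral closures are needed.
\end{remark}

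\begin{theorem}\label{main}
Let $I$ and $J$ be ideals in a Noetherian ring that satisfy \eqref{torsion}. Suppose that there are integers $s\geq2$ and $t\geq1$ with
\[
I^{(stq)}\subseteq J^qI^{tq}\quad\text{for all } q\gg0.
\]
Then there is an integer $b\geq1$ such that $I^{(sbk)}\subseteq I^{bk+k}$ for all $k\gg0$. If in addition $I^{(sn)}\subseteq I^n$ for all $n\geq1$, then $\rho(I)<s$.
\end{theorem}

\begin{proof}
Take $\ell$ from Lemma \ref{exchange} and set $b=t\ell$. The hypothesis with $q=\ell k$, the inequality $sb\geq b+1$, and Lemma \ref{exchange} give
\[
I^{(sbk)}\subseteq J^{\ell k}I^{bk}\cap I^{(bk+k)}\subseteq I^{bk+k}\quad\text{for all } k\gg0.
\]
The last assertion is Lemma \ref{progression} with $a=sb$ and $r=b+1$.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.6 and Corollary 2.8]{GHM}}]\label{GHMcriterion}
Let $I$ be an ideal in a Noetherian ring $R$, and let $J$ be either of the ideals in Remark \ref{choices}. Suppose that for some integer $s\geq2$ and some $\alpha>0$,
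\[
I^{(sn)}\subseteq J^{\lfloor n/\alpha\rfloor}I^n\quad\text{for all } n\gg0.
\]
Then there are positive integers $b<r$ such that $I^{(sbk)}\subseteq I^{rk}$ for all $k\gg0$. If $R$ is regular and $s=c$ is the big height of $I$, then $\rho(I)<c$.
\end{corollary}

\begin{proof}
For $t=\lceil\alpha\rceil$ we have $\lfloor tq/\alpha\rfloor\geq q$, so Theorem \ref{main} applies. In the regular case, Theorem \ref{uniform} supplies its additional hypothesis.
\end{proof}

The condition $s\geq2$ is not written in \cite[Theorem 2.6]{GHM}, but it is used in the proof there. For $s=1$ the statement already fails for the maximal ideal of a discrete valuation ring, where $J=R$.

\section{Expected Resurgence from a Single Containment}\label{single}

With $J=\m$ as in Remark \ref{choices}(2), the next theorem gives both the local and the quasi-homogeneous case of \cite[Theorem 3.3]{GHM}.

\begin{theorem}\label{one}
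Let $I$ be an ideal of big height $c\geq2$ in a regular ring, and let $J$ satisfy \eqref{torsion}. If $I^{(ct-c+1)}\subseteq JI^t$ for some $t\geq1$, then $\rho(I)<c$.
\end{theorem}

\begin{proof}
As in \cite[Theorem 3.2]{GHM}, Theorem \ref{uniform} gives
\[
I^{(ctq)}\subseteq\bigl(I^{(ct-c+1)}\bigr)^q\subseteq J^qI^{tq}\quad\text{for all } q\geq1.
\]
Now apply Theorem \ref{main} with $s=c$.
\end{proof}

\begin{remark}
Both \cite{GHM} and \cite{DD} use Johnson's refinement of Theorem \ref{uniform},
\[
I^{(m_1+\dots+m_q+q(c-1))}\subseteq I^{(m_1)}\cdots I^{(m_q)}\quad\text{for all } m_1,\dots,m_q\geq1
\]
(\cite[Theorem 4.4]{Johnson} in equal characteristic, \cite[Theorem B]{Murayama} in general). If one grants this, Theorem \ref{one} does not even require Lemma \ref{exchange}. Choose $\ell$ with $J^\ell I^{(2)}\subseteq I^2$, and set $r=t\ell+2$ and $a=\ell ct+c+1$. Then for all $k\geq1$,
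\[
I^{(ak)}\subseteq\Bigl(\bigl(I^{(ct-c+1)}\bigr)^{\ell}\,I^{(2)}\Bigr)^k\subseteq\bigl(I^{t\ell}J^\ell I^{(2)}\bigr)^k\subseteq I^{rk}.
\]
Since $a=cr-(c-1)<cr$, Lemma \ref{progression} gives $\rho(I)<c$. This second proof uses \eqref{torsion} only for $n=2$.
\end{remark}

\section{Space monomial curves}\label{curves}

Let $K$ be any field. Grade $R=K[x,y,z]$ by giving the variables positive integer degrees $w_1,w_2,w_3$, and let $\m=(x,y,z)$. Let $P$ be the defining ideal of $K[T^{w_1},T^{w_2},T^{w_3}]$. It is a homogeneous prime of height two that contains no monomial. The associated primes of $P^n$ are homogeneous, so the only possible embedded prime is $\m$. Thus \eqref{torsion} holds with $J=\m$.

We verify the hypothesis of Theorem \ref{main} by comparing degrees, in the manner of Bocci and Harbourne \cite{BH}. The use of intersection numbers to study these primes goes back at least to Cutkosky \cite{Cutkosky}.

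If $P$ is a complete intersection, then $P^{(n)}=P^n$ for all $n$ and $\rho(P)\leq1$, so assume that it is not. By Herzog \cite{Herzog}, $P$ is then generated by the maximal minors of a matrix
\[
M=\begin{pmatrix}x^{a_1}&y^{b_1}&z^{c_1}\\ z^{c_2}&x^{a_2}&y^{b_2}\end{pmatrix}
\]
in which all exponents are positive. Call the signed minors $f_1,f_2,f_3$, ordered so that their degrees satisfy $d_1\leq d_2\leq d_3$. The Hilbert--Burch resolution is
\begin{equation}\label{HB}
0\longrightarrow R(-r_1)\oplus R(-r_2)\longrightarrow\bigoplus_{i=1}^3R(-d_i)\longrightarrow R\longrightarrow R/P\longrightarrow0.
\end{equation}
We need three observations.
\begin{enumerate}
\item[(i)] We have $r_1,r_2>d_3$, because every entry of $M$ has positive degree.
\item[(ii)] The form $f_1$ is irreducible, because it has least degree in the prime $P$.
\item[(iii)] The elements $f_1,f_2$ are a regular system of parameters of $R_P$. Indeed, a row of $M$ is a relation on $f_1,f_2,f_3$ whose coefficients are units in $R_P$.
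\end{enumerate}

\begin{lemma}\label{degree}
There is an $\varepsilon>0$ such that, for all $m\geq1$, every form $g\in P^{(m)}$ that is not divisible by $f_1$ has degree at least $m(d_3+\varepsilon)/2$.
\end{lemma}

\begin{proof}
For a finitely generated graded module $N$ of dimension at most one with Hilbert series $H_N(\tau)$, set
\[
e(N)=w_1w_2w_3\lim_{\tau\to1^-}(1-\tau)H_N(\tau).
\]
This number is finite, nonnegative, unchanged by shifts, and additive on short exact sequences. If $H_N(\tau)=p(\tau)/\prod_i(1-\tau^{w_i})$, then $p(1)=p'(1)=0$ and $e(N)=p''(1)/2$.

By (ii), $f_1,g$ is a regular sequence, so $e(R/(f_1,g))=d_1\deg g$. By (iii), $R_P/(f_1)$ is a discrete valuation ring, in which $g$ has order at least $m$. Hence shifts of $R/P$ occur at least $m$ times in a graded prime filtration of $R/(f_1,g)$, and we get B\'ezout's inequality
\[
d_1\deg g\geq m\,e(R/P).
\]
It remains to show that $\varepsilon=2e(R/P)/d_1-d_3$ is positive.

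For $N=R/P$, the resolution \eqref{HB} gives $p(\tau)=1-\sum_i\tau^{d_i}+\tau^{r_1}+\tau^{r_2}$. From $p'(1)=0$ we get $r_1+r_2=d_1+d_2+d_3$, and then (i) gives $0\leq d_3-d_2<d_1\leq d_2$. Therefore
\begin{align*}
2e(R/P)=r_1^2+r_2^2-\sum_i d_i^2&\geq\tfrac12(d_1+d_2+d_3)^2-\sum_i d_i^2\\
&=d_1d_3+d_1d_2-\tfrac12\bigl(d_1^2+(d_3-d_2)^2\bigr)>d_1d_3.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
Over any field, the defining ideal $P$ of a space monomial curve satisfies $\rho(P)<2$. In particular, $P^{(2n-1)}\subseteq P^n$ for all $n\gg0$.
\end{theorem}

\begin{proof}
We may assume that $P$ is not a complete intersection. Take $\varepsilon$ from Lemma \ref{degree}, and choose $0<\delta\leq1$ with $\delta\cdot\max\{w_1,w_2,w_3\}\leq\varepsilon$. Let $g$ be a nonzero form in the homogeneous ideal $P^{(2n)}$. Write $g=f_1^jh$ with $j\leq2n$ as large as possible, and set $i=\lceil j/2\rceil\leq n$. We claim that
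\[
h\in\m^{\lceil\delta(n-i)\rceil}P^{n-i}.
\]
This is trivial if $i=n$. If $i<n$, then $f_1$ does not divide $h$, and $h\in P^{(2n-j)}\subseteq P^{(2n-2i)}$ by (iii). So $h\in P^{n-i}$ by Theorem \ref{uniform}, and $\deg h\geq(n-i)(d_3+\varepsilon)$ by Lemma \ref{degree}. Since $P^{n-i}$ is generated by forms of degree at most $(n-i)d_3$, we can write $h$ in terms of these generators with homogeneous coefficients of degree at least $(n-i)\varepsilon$. Every monomial in such a coefficient is a product of at least $\delta(n-i)$ variables, which proves the claim.

Now $f_1^j\in\m^{j-i}P^i$ and $j-i\geq i-1\geq\delta i-1$. Together with the claim, this shows that $g\in\m^aP^n$ for some integer $a\geq\delta n-1$. Fix an integer $t\geq2/\delta$. For $n=tq$ we have $a\geq2q-1\geq q$, so
\[
P^{(2tq)}\subseteq\m^qP^{tq}\quad\text{for all } q\geq1.
\]
Theorems \ref{main} and \ref{uniform} now give $\rho(P)<2$.
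\end{proof}

\begin{thebibliography}{GHM20}

\bibitem[BHM26]{BHM} S.~Bisui, T.~H. H\`a and D.~Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem[BH10]{BH} C.~Bocci and B.~Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. \textbf{19} (2010), 399--417.

\bibitem[Cut91]{Cutkosky} S.~D. Cutkosky, \emph{Symbolic algebras of monomial primes}, J. Reine Angew. Math. \textbf{416} (1991), 71--89.

\bibitem[DD21]{DD} M.~DiPasquale and B.~Drabkin, \emph{On resurgence via asymptotic resurgence}, J. Algebra \textbf{587} (2021), 64--84.

\bibitem[DST13]{DST} M.~Dumnicki, T.~Szemberg and H.~Tutaj-Gasi\'nska, \emph{Counterexamples to the $I^{(3)}\subset I^2$ containment}, J. Algebra \textbf{393} (2013), 24--29.

\bibitem[ELS01]{ELS} L.~Ein, R.~Lazarsfeld and K.~E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

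\bibitem[FI22]{FI} K.~Fukumuro and Y.~Irie, \emph{On the stable Harbourne conjecture for ideals defining space monomial curves}, arXiv:2203.15493.

\bibitem[Gri20]{Grifo} E.~Grifo, \emph{A stable version of Harbourne's Conjecture and the containment problem for space monomial curves}, J. Pure Appl. Algebra \textbf{224} (2020), 106435.

\bibitem[GHM20]{GHM} E.~Grifo, C.~Huneke and V.~Mukundan, \emph{Expected resurgences and symbolic powers of ideals}, J. London Math. Soc. (2) \textbf{102} (2020), 453--469; arXiv:1903.12122.

\bibitem[Her70]{Herzog} J.~Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem[HH02]{HH} M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[Joh14]{Johnson} M.~R. Johnson, \emph{Containing symbolic powers in regular rings}, Comm. Algebra \textbf{42} (2014), 3552--3557.

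\bibitem[MS18]{MS} L.~Ma and K.~Schwede, \emph{Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers}, Invent. Math. \textbf{214} (2018), 913--955.

\bibitem[Mur21]{Murayama} T.~Murayama, \emph{Uniform bounds on symbolic powers in regular rings}, arXiv:2111.06049.

\bibitem[Ree61]{Rees} D.~Rees, \emph{A note on analytically unramified local rings}, J. London Math. Soc. \textbf{36} (1961), 24--28.

\bibitem[Sha00]{Sharp} R.~Y. Sharp, \emph{Injective modules and linear growth of primary decompositions}, Proc. Amer. Math. Soc. \textbf{128} (2000), 717--722.

\bibitem[Swa97]{Swanson} I.~Swanson, \emph{Powers of ideals. Primary decompositions, Artin--Rees lemma and regularity}, Math. Ann. \textbf{307} (1997), 299--313.

\bibitem[Yao02]{Yao} Y.~Yao, \emph{Primary decomposition: compatibility, independence and linear growth}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1629--1637.

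\end{thebibliography}

\end{document}
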